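# Partial ascending HNN extensions are retracts of ascending ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong and Wise proved that every partial ascending HNN extension of a finitely generated free group embeds in an ascending HNN extension of a finitely generated free group. We prove this in a few lines by writing down an extension of the monomorphism together with a retraction. A variant of the formula also makes the larger group hyperbolic relative to the smaller one. Neither proof uses van Kampen diagrams.

## 1. Introduction

Throughout, $F=A*B$ is a free product, $\varphi\colon A\to F$ is an injective homomorphism, and
$$H=\langle F,t\mid tat^{-1}=\varphi(a)\ \ (a\in A)\rangle$$
is the corresponding *partial ascending HNN extension*. Put $E=F*\langle x,y\rangle$, where $\langle x,y\rangle$ is free of rank two. An injective endomorphism $\Phi$ of $E$ defines the *ascending HNN extension*
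$$G=\langle E,t\mid tet^{-1}=\Phi(e)\ \ (e\in E)\rangle .$$
If $\Phi|_A=\varphi$, there is a natural homomorphism $\iota\colon H\to G$ which is the identity on $F$ and on $t$.

**Theorem A.** *For any groups $A$ and $B$, there is an injective endomorphism $\Phi$ of $E$ extending $\varphi$ such that $\iota$ has a left inverse. Thus $\iota$ embeds $H$ as a retract of $G$.*

**Theorem B.** *If $B$ is free of finite rank, then $\Phi$ can be chosen so that, in addition, $G$ is hyperbolic relative to $H$.*

If $F$ is free of finite rank, so is $E$. Hence Theorem A contains the main theorem of Chong and Wise [CW, Theorem 1.1], including the requirement that $\Phi$ extend $\varphi$. Theorem B contains the further assertion of their abstract, that $H$ can be made the parabolic subgroup of a relatively hyperbolic group.

### Previous work

The only earlier proof of the embedding theorem that I know is the original one [CW, §§2–4]. It also adds two generators, and it chooses the new relators so that a quotient of the presentation complex satisfies the small cancellation condition $C(7)$. Injectivity is proved by projecting a disc diagram to a tree of spheres, finding a cancellable pair there by small cancellation theory, and lifting the pair. Relative hyperbolicity needs a second diagram argument, which verifies Osin's isoperimetric criterion [CW, §5]. One could instead invoke small cancellation theory over free products [LS, Chapter V], but this moves the diagram arguments into the citation.

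Linton [Li, Theorem 1.2] proved the analogous statement for automorphisms, which Chong and Wise had conjectured: every finitely generated free-by-$\mathbb Z$ group embeds in a (finitely generated free)-by-$\mathbb Z$ group. In his theorem the subgroup is both peripheral and a retract, and he credits Minasyan with suggesting the latter property. I took the idea of looking for a retraction from that statement. Linton's theorem does not cover general $\varphi$, since $H$ may contain the Baumslag–Solitar group $BS(1,2)$, which lies in no free-by-$\mathbb Z$ group.

### What is new

The main contribution is the proof of Theorem A in Section 2. It uses only the free product decomposition of one subgroup of index two. It needs no diagrams, no small cancellation condition, and not even Britton's lemma.

The proof of Theorem B uses long words with short overlaps, as [CW] does, but it quotes no theorem of small cancellation theory. The isoperimetric inequality is proved directly, by two short lemmas about circuits in a graph.

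The statements are also stronger than those of [CW]. The subgroup is a retract, which to my knowledge is new outside Linton's setting, and $F$ need not be free. I do not treat the auxiliary criteria for general 2-complexes in [CW], or the separate application there to fully irreducible maps.

## 2. Proof of Theorem A

Define $\Phi$ on the three free factors of $E=A*(B*\langle x\rangle)*\langle y\rangle$ by
$$\Phi(a)=\varphi(a)\quad(a\in A),\qquad \Phi(u)=yx\,u\,x^{-1}y^{-1}\quad(u\in B*\langle x\rangle),\qquad \Phi(y)=y^2 .$$

*The map $\Phi$ is injective.* Put $L=F*\langle x\rangle$, so that $E=L*\langle y\rangle$. The elements of even $y$-exponent sum form the subgroup
$$L\,*\,yLy^{-1}\,*\,\langle y^2\rangle ,$$
as one sees from the double cover that unwraps the $y$-circle. The map $\Phi$ sends the three factors of $E$ injectively into these three factors, respectively. So $\Phi$ is injective.

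*The map $\iota$ has a left inverse.* Substitute $x=t$ and $y=1$ in the defining relations of $G$. The relations $tat^{-1}=\varphi(a)$ are those of $H$. The remaining relations,
$$tut^{-1}=yx\,u\,x^{-1}y^{-1}\qquad\text{and}\qquad tyt^{-1}=y^2,$$
become tautologies. So there is a homomorphism $r\colon G\to H$ which fixes $F$ and $t$ and satisfies $r(x)=t$ and $r(y)=1$. Then $r\circ\iota=\mathrm{id}_H$. $\qquad\blacksquare$

This completes the proof of [CW, Theorem 1.1].

## 3. Proof of Theorem B

We use Osin's definition of relative hyperbolicity [Os], which is also the criterion used in [CW].

**Definition.** Let $H\le G$, let $X\subset G$ be finite, and let $Q$ be the free product of $H$ with the free group on $X$. Suppose that $Q\to G$ is onto and that its kernel $N$ is the normal closure of a finite set $\mathcal R$. The *area* of an element of $N$ is the least number of conjugates of elements of $\mathcal R^{\pm1}$ whose product is that element. The group $G$ is *hyperbolic relative to $H$* if area is bounded by a linear function of word length in the alphabet $H\cup X^{\pm1}$.

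Beyond this definition, we need only the Bass–Serre tree of a free product and the fact that the base group of an HNN extension embeds in it [Se].

### 3.1. The endomorphism

Let $S=\{s_1,\dots,s_m\}$ consist of $x$, $y$ and a basis of $B$. Put $n=15m$ and $p=2mn+3$. For $1\le j\le m$ define positive words, in the style of Rips [Ri], by
$$k_j=\prod_{i=(j-1)n+1}^{jn}x^iy^i,\qquad\qquad w_j=k_j\,x\,s_j\,y .$$
Since $m\ge2$, we have $|w_j|>n^2\ge 7p$. Moreover:

> **(P)** A word of length greater than $p$ occurs in at most one of $w_1,\dots,w_m$, and in at most one position there.

Indeed, deleting the last three letters of an occurrence leaves a subword of some $k_j$ of length greater than $2mn$. Runs of equal letters in $k_j$ have length at most $mn$, so this subword meets three runs. It therefore contains $yx^iy$ or $xy^ix$ for some $i$, and this determines both $j$ and the position.

Define $\Phi$ on $E=A*\langle S\rangle$ by
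$$\Phi|_A=\varphi,\qquad \Phi(s_j)=w_j .$$

*The map $\Phi$ is injective.* Write a nontrivial element of $E$ as a reduced word in $S^{\pm1}$ and $A\setminus\{1\}$, and apply $\Phi$ letter by letter. The result is a product of words $w_j^{\pm1}$ and nontrivial elements of $F$, with no two of the latter adjacent. Nothing cancels next to an element of $F$, because each $w_j$ begins with $x$ and ends with $y$. Cancellation between two adjacent words $w_j^{\pm1}$ comes from a common prefix or suffix of two different $w_j$, so by (P) it removes at most $p$ letters from each. Since $|w_j|>2p$, the product is nontrivial.

*The map $\iota$ has a left inverse.* Substitute $x=t$ and $y=t^{-1}$. This kills every $k_j$ and turns each relation $ts_jt^{-1}=k_jxs_jy$ into a tautology. As in Section 2, we obtain a retraction $G\to H$.

From now on we regard $H$ as a subgroup of $G$. It remains to bound area.

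### 3.2. A graph and a forest

We have $G=Q/N$, where $Q=H*\langle x,y\rangle$ and $N$ is the normal closure of the elements
$$R_j=w_j\,t\,s_j^{-1}t^{-1}\qquad(1\le j\le m).$$

Let $\Gamma$ be the graph with vertex set $G/H$ and with an edge $(g,s)$ from $gH$ to $gsH$ for each $g\in G$ and $s\in\{x,y\}$. A word in $H\cup\{x,y\}^{\pm1}$, read from an element $g\in G$, traces a path in $\Gamma$ with one edge for each letter $x^{\pm1}$ or $y^{\pm1}$.

The same construction with $Q$ in place of $G$ gives the Bass–Serre tree of $Q$. Since $N$ is normal and $N\cap H=1$, the group $N$ acts freely on this tree, with quotient $\Gamma$. Thus $\pi_1\Gamma=N$. Every closed path in $\Gamma$ therefore determines a conjugacy class in $N$, and so has an area.

Let $\rho(g,j)$ be the closed path traced by $R_j$ from $g$. These paths represent the conjugates of the $R_j$. Hence they have area at most $1$, and they span $H_1(\Gamma;\mathbb Z)$, which is the group of 1-cycles of $\Gamma$.

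Let $\Lambda$ be the graph with vertex set $G$ and with an edge $(g,s)$ from $g$ to $gs$ for each $g\in G$ and $s\in S$. It is a forest, because $S$ freely generates a subgroup of $E\le G$. We identify the edges of $\Gamma$ with the edges of $\Lambda$ labelled $x$ or $y$.

Let $\sigma(g,j)$ be the segment of $\Lambda$ that starts at $g$ and reads $w_j$. If two such segments meet, they meet in a segment, and both cross it in the same direction because the $w_j$ are positive. So (P) gives:

> **(P′)** If $(g,j)\ne(g',j')$, then $\sigma(g,j)$ and $\sigma(g',j')$ share at most $p$ edges.

The path $\rho(g,j)$ differs from $\sigma(g,j)$ by one edge:

- If $s_j\in B$, it consists of the edges of $\sigma(g,j)$ other than the one labelled $s_j$.
- If $s_j\in\{x,y\}$, it consists of the edges of $\sigma(g,j)$ and one *extra edge* $(gt,s_j)$, crossed backwards.

Define $\chi\colon G\to\mathbb Z$ by $\chi(E)=0$ and $\chi(t)=1$, and call $\chi(g)$ the *level* of the edge $(g,s)$. Level is constant on each component of $\Lambda$. The edges of $\sigma(g,j)$ have level $\chi(g)$, whereas the extra edge has level $\chi(g)+1$. In particular, $\rho(g,j)$ repeats no edge. It has at least $7p$ edges.

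### 3.3. Two lemmas on circuits

Put $q=2p+1$. A *circuit* is a closed path that goes once around an embedded circle.

The first lemma plays the role of Greendlinger's lemma in small cancellation theory. The choice of a deepest segment in its proof is a standard device for families of subtrees of a tree; compare [Ga].

**Lemma 1.** *Every circuit $\gamma$ of $\Gamma$ contains all but at most $q$ edges of some $\rho(g,j)$. In particular, $|\gamma|\ge 7p-q>2q$.*

*Proof.* Write the nonzero 1-cycle $\gamma$ as a finite sum
$$\gamma=\sum_{(g,j)\in I}\lambda_{g,j}\,\rho(g,j)$$
with all $\lambda_{g,j}\neq0$. Choose a root in each component of $\Lambda$. The *top* of a segment is its vertex nearest the root. Choose $(g,j)\in I$ with $\chi(g)$ minimal and, subject to this, with the top $v$ of $\sigma=\sigma(g,j)$ as far from the root as possible.

By minimality of $\chi(g)$, no extra edge of a path in the sum lies on $\sigma$.

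Suppose that an edge $e$ of $\sigma$ lies on $\sigma'=\sigma(g',j')$ for another $(g',j')\in I$. Then $\chi(g')=\chi(g)$, so the top of $\sigma'$ is no farther from the root than $v$. Both tops lie on the geodesic from $e$ to the root. Hence $\sigma$ and $\sigma'$ share the whole segment that begins with $e$ and ends at $v$. By (P′), this segment has at most $p$ edges. So there are at most $2p$ such edges $e$, at most $p$ on each side of $v$.

Apart from these edges and its own extra edge, each edge of $\rho(g,j)$ occurs in no other term of the sum. It therefore has coefficient $\lambda_{g,j}\ne0$ in $\gamma$, and so lies on $\gamma$. $\qquad\blacksquare$

**Lemma 2.** *Every circuit $\gamma$ of $\Gamma$ has area at most $|\gamma|-2q$.*

*Proof.* We use induction on $|\gamma|$. Let $\rho=\rho(g,j)$ be given by Lemma 1.

Suppose first that $\rho$ lies in $\gamma$. Since $\rho$ is closed and repeats no edge, it goes exactly once around $\gamma$. Thus $\operatorname{Area}(\gamma)\le1\le|\gamma|-2q$.

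Otherwise $\rho$, read cyclically, has a subpath $\kappa$ with $1\le|\kappa|\le q$ that meets $\gamma$ exactly in its endpoints. The path $\kappa$ repeats no edge, and by Lemma 1 it is too short to contain a circuit. So it is an embedded arc. Its endpoints cut $\gamma$ into two arcs, which together with $\kappa$ form circuits $\gamma_1$ and $\gamma_2$ satisfying
$$|\gamma_1|+|\gamma_2|\le|\gamma|+2q .$$
Both are longer than $2q$ by Lemma 1, so both are shorter than $\gamma$. With suitable orientations and base point, $\gamma$ is homotopic to $\gamma_1\gamma_2$. By induction,
$$\operatorname{Area}(\gamma)\le(|\gamma_1|-2q)+(|\gamma_2|-2q)\le|\gamma|-2q .\qquad\blacksquare$$

### 3.4. Conclusion

A nonconstant closed path is a circuit, or is an edge followed by its reverse, or splits at a repeated vertex into two shorter closed paths. By Lemma 2 and induction, every closed path in $\Gamma$ has area at most its length.

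Therefore a word in $H\cup\{x,y\}^{\pm1}$ that is trivial in $G$ has area at most the number of its letters $x^{\pm1}$ and $y^{\pm1}$. So $G$ is hyperbolic relative to $H$, and Theorem B is proved. $\qquad\blacksquare$

## 4. A consequence

Feighn and Handel [FH] proved that if an ascending HNN extension of a free group of arbitrary rank is finitely generated, then it is a partial ascending HNN extension of a free group of finite rank. Combining this with Theorem B gives the following.

**Corollary.** *Let $H$ be a finitely generated group that is an ascending HNN extension of a free group. Then $H$ is a retract of an ascending HNN extension $G$ of a finitely generated free group, with $G$ hyperbolic relative to $H$.*

## References

[CW] H. K. Chong and D. T. Wise, *Embedding partial HNN extensions in ascending HNN extensions*, arXiv:2408.00453 (2024).

[FH] M. Feighn and M. Handel, *Mapping tori of free group automorphisms are coherent*, Ann. of Math. (2) 149 (1999), 1061–1077.

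[Ga] F. Gavril, *The intersection graphs of subtrees in trees are exactly the chordal graphs*, J. Combin. Theory Ser. B 16 (1974), 47–56.

[Li] M. Linton, *Embedding finitely generated free-by-cyclic groups in {finitely generated free}-by-cyclic groups*, arXiv:2510.10178 (2025).

[LS] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[Os] D. V. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006), no. 843.

[Ri] E. Rips, *Subgroups of small cancellation groups*, Bull. London Math. Soc. 14 (1982), 45–47.

[Se] J.-P. Serre, *Trees*, Springer, 1980.
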